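\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\cT{\mathcal{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\Os{O_*}

\title{Extremal partial quadrangles and\\ negative Latin square graphs with few triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many of the known partial quadrangles have a point graph of \emph{negative Latin square type}, that is, a strongly regular graph with parameters $(N^2,r(N+1),\lambda,r(r+1))$ where $N=r^2+3r-\lambda$. For each $\lambda$ this is an infinite family of feasible parameters. We prove that for each $\lambda\ge1$ only finitely many of them belong to a graph. This was known for $\lambda=1$, by a theorem of Bondarenko and Radchenko. The reason is a rigidity phenomenon: if $\lambda\ge1$ and $r$ exceeds a fixed power of $\lambda+1$, then the parameters alone force the graph to be a Cayley graph of an abelian group. No symmetry and no local structure is assumed.
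\end{abstract}

\section{Introduction}

A \emph{partial quadrangle} $\mathsf{PQ}(s,t,\mu)$, in the sense of Cameron \cite{Cameron}, is a partial linear space without triangles, with $s+1$ points on a line and $t+1$ lines on a point, in which two non-collinear points have exactly $\mu$ common neighbours. Its point graph is strongly regular with $\lambda=s-1$. Bamberg, De Clerck and Durante \cite{BDD} went through the short list of known examples that are not generalised quadrangles, and studied them by means of \emph{intriguing sets}: sets whose characteristic vector is the sum of a constant and an eigenvector. They ended by proposing that this point of view be taken to other families of strongly regular graphs.

One family runs through the whole of their list. A strongly regular graph has \emph{negative Latin square type} (Mesner \cite{Mesner}) if, for some positive integer $r$,
\begin{equation}\label{par}
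(v,k,\lambda,\mu)=\bigl(N^2,\ r(N+1),\ \lambda,\ r(r+1)\bigr),\qquad N=r^2+3r-\lambda .
\end{equation}
Here $r$ is the second largest eigenvalue. The family contains:
\begin{itemize}
\item the Clebsch and Higman--Sims graphs, with $(\lambda,r)=(0,1)$ and $(0,2)$;
\item the linear representation of the Hill $56$-cap, with $(\lambda,r)=(1,4)$;
\item every generalised quadrangle of order $(q,q^2)$ minus the perp of a point, with $(\lambda,r)=(q-2,q-1)$.
\end{itemize}
These examples are extremal. A strongly regular graph with $\lambda<r$ satisfies $\mu\le r(r+1)$, and (\ref{par}) describes the case of equality (see Lemma \ref{extremal}). For fixed $\lambda$ and all large $r$, the parameters (\ref{par}) pass the integrality conditions, the Krein conditions and the absolute bound. So it is natural to ask whether an exceptional object such as the Hill cap can be the start of an infinite series with $\lambda$ fixed.

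For linear representations of caps the answer is no, by Calderbank \cite{Calderbank} and Tzanakis and Wolfskill \cite{TW}, but there a vector space is given from the outset. Bondarenko and Radchenko \cite{BR} removed that assumption for $\lambda=1$. They constructed an involution at every vertex, obtained a vector space over $\mathsf{GF}(3)$, and concluded that $r\in\{1,2,4\}$. Mohammadian and Tayfeh-Rezaie \cite{MT} treated $\lambda=2$ under two further hypotheses: that the graph comes from a partial quadrangle, and that every two non-adjacent vertices lie in a $3$-coclique with no common neighbour. We are not aware of a published finiteness result for all graphs with a given $\lambda\ge2$. We prove the following.

\begin{theorem}[Few triangles $\longrightarrow$ Abelian group]\label{main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a strongly regular graph with parameters {\rm(\ref{par})}, where $\lambda\ge1$ and $r\ge(\lambda+1)^C$. Then $\Gamma$ is a Cayley graph of an abelian group, and every prime divisor of $v$ is at most $\lambda+2$.
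\end{theorem}

\begin{theorem}[Finiteness]\label{finite}
For each $\lambda\ge1$ there are only finitely many strongly regular graphs of negative Latin square type in which adjacent vertices have $\lambda$ common neighbours.
\end{theorem}

In Section \ref{alg} we describe the Norton algebra carried by the negative eigenspace. In Section \ref{triples} we show that the product of two vertices in this algebra is a sum of $\lambda$ vertices, so that the graph carries a $2$-$(v,3,\lambda)$ design. When $\lambda=1$, the blocks on a vertex define the involution of \cite{BR}. For larger $\lambda$ they define only a $\lambda$-valued map, and the main difficulty is to separate its branches. This is done in Section \ref{autos}, where the branches turn out to be automorphisms. Section \ref{group} produces the abelian group, and in Section \ref{primes} we complete the proofs and return to partial quadrangles. The overall route, from automorphisms to a group to a Diophantine equation, is that of \cite{BR} and \cite{MT}. Their arguments rely on the local graphs being unions of edges or triangles, and each step has to be done differently here.

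\section{Some algebraic graph theory and the Norton algebra}\label{alg}

\subsection{An extremal property}

Let $\Gamma$ be a primitive strongly regular graph with vertex set $X$, adjacency matrix $A$ and eigenvalues $k>r>-\theta$. We write $x^\sim$ for the set of neighbours of $x$, and $M(x,y)=x^\sim\cap y^\sim$. The symbol $\E$ denotes an average, and real functions on $X$ have the inner product $\langle f,g\rangle=\E fg$. Let $V$ be the $(-\theta)$-eigenspace, and let $\pi$ be the orthogonal projection onto $V$. For $x\in X$ put $e_x=v\,\pi\one_{\{x\}}$, so that $\langle e_x,f\rangle=f(x)$ for $f\in V$. The first lemma is a standard rank argument (compare \cite[Section 4.4]{BCN}).

\begin{lemma}\label{extremal}
If $1\le\lambda<r$, then the vectors $e_z$ with $z\in x^\sim$ are linearly independent, and $\mu\le r(r+1)$. Equality holds if and only if $\dim V=k$, and if and only if $\Gamma$ has parameters {\rm(\ref{par})}.
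\end{lemma}

\begin{proof}
Let $A_x$ be the adjacency matrix of the $\lambda$-regular graph on $x^\sim$. The Gram matrix of the vectors is a positive combination of $rI-A_x$ and the all-ones matrix, so it is positive definite. The usual formula for the multiplicities can be written
\[
(\dim V-k)(r+\theta)\mu=k(\theta-1)\bigl(r(r+1)-\mu\bigr),
\]
which gives the inequality and the first equivalence. The only conference graph with $\lambda<r$ is the pentagon, so $r$ is an integer. If $\mu=r(r+1)$, then the relations $k=\mu+r\theta$, $\lambda=\mu+r-\theta$ and $\mu v=(k-r)(k+\theta)$ give (\ref{par}) with $N=r+\theta$.
\end{proof}

\subsection{The Norton algebra}

From now on $\Gamma$ has parameters (\ref{par}) with $1\le\lambda<r$. Thus $\theta=N-r$ and $k-r=rN$, and every function $F$ on $X$ satisfies
\begin{equation}\label{spec}
AF=rF-N\pi F+rN\,\E F .
\end{equation}
In particular $e_x=r-N(A-rI)\one_{\{x\}}$. So $e_x(y)$ is $k$, $-\theta$ or $r$, according to whether $y$ is equal to, adjacent to, or non-adjacent to $x$.

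The \emph{Norton algebra} \cite{CGS} is $V$ with the product $f*g=\pi(fg)$. The trilinear form $T(f,g,h)=\langle f*g,h\rangle=\E fgh$ is symmetric. We write $L_x$ for the self-adjoint operator $f\mapsto e_x*f$, so that $\langle f,L_xg\rangle=(f*g)(x)$.

\begin{lemma}\label{norton}
The operator $L_x$ has norm $\lambda$, and
\[
e_x*e_y=\begin{cases}
\lambda e_x&\text{if }y=x,\\
\sum_{z\in M(x,y)}e_z&\text{if }y\sim x,\\
\sum_{z\in M(x,y)}e_z+r(e_x+e_y)&\text{otherwise.}
\end{cases}
\]
Moreover, every trilinear form $F$ on $V$ satisfies
\begin{equation}\label{dual}
\E_y\,F(e_y,e_y,e_y)=\E_{y,z}\,F(e_y,e_z,e_y*e_z).
\end{equation}
\end{lemma}

\begin{proof}
Applying (\ref{spec}) to $fg$, with $f,g\in V$, and evaluating at $x$, we find
\[
L_xg=rg+\frac1N\Bigl(rg(x)e_x-\sum_{z\sim x}g(z)e_z\Bigr).
\]
The three products follow on putting $g=e_y$ and using $\sum_{z\sim x}e_z=-\theta e_x$. By Lemma \ref{extremal}, the $e_z$ with $z\sim x$ form a basis of $V$. In this basis $L_x$ has matrix $A_x$, so its spectral radius is $\lambda$. Finally, if $(u_i)$ is an orthonormal basis of $V$, then $e_y=\sum_iu_i(y)u_i$, and both sides of (\ref{dual}) equal $\sum_{i,j,l}F(u_i,u_j,u_l)T(u_i,u_j,u_l)$.
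\end{proof}

\subsection{Conventions and basic estimates}

Until the end of Section \ref{group} we assume that $r\ge(\lambda+1)^C$, where $C$ is a sufficiently large absolute constant. Thus $N,\theta,\mu$ are close to $r^2$, while $k$ is close to $r^3$ and $v$ to $r^4$. We write $\Os(F)$ for a quantity of absolute value at most $(\lambda+1)^cF$. A proportion is \emph{substantial} if it is at least $(\lambda+1)^{-c}$, and \emph{negligible} if it is at most $r^{-c}$. \emph{Almost all} means all but a negligible proportion. In each case $c>0$ is an absolute constant that does not depend on $C$. Only finitely many such constants occur, and $C$ is chosen last. In particular, a union of $\Os(1)$ negligible sets is negligible.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] Every real function $\psi$ satisfies $\psi^TA\psi\le r\sum\psi^2+\frac rN(\sum\psi)^2$. Hence a nonempty set that induces average valency at least $\delta k$ has at least $(\delta-1/N)v$ vertices.
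\item[(b)] A nonzero integer-valued $\varphi\in V$ has $\sum\varphi^2\ge N(\theta-r)/r$.
\item[(c)] Two distinct automorphisms agree on at most $v/r$ vertices.
\item[(d)] If $|Z|\le\varepsilon v$, then at most $v/(\varepsilon r^2)$ vertices have more than $2\varepsilon k$ neighbours in $Z$.
\item[(e)] If $u_1\ne u_2$ and $Z_i\subseteq u_i^\sim$, then $Z_1\times Z_2$ contains $\mu|Z_1||Z_2|/k+O(r^4)$ adjacent pairs.
\item[(f)] If a matrix $K$ commutes with $A$, and the absolute values in each column have sum $\Os(1)$, then $AKA=kK+\Os(r^2)$ entrywise.
\item[(g)] The end of a random walk of length two from a given vertex is within $O(1/r)$ of uniform in total variation. Hence, for a pseudometric on $X$ with values $\Os(1)$, the mean over all pairs is at most twice the mean over edges, plus $\Os(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{spec}). For (b), apply (a) to $|\varphi|$, and use $\theta\sum\varphi^2\le|\varphi|^TA|\varphi|$ and $\sum|\varphi|\le\sum\varphi^2$.

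Part (c) is a case of a bound of Behbahani and Lam \cite{BL}. Let a nontrivial automorphism have $f$ fixed vertices. Each other vertex has at most $\mu$ fixed neighbours, while by (a) at least $\frac rNf(v-f)$ edges leave the fixed set. So $f\le\mu N/r\le v/r$.

For (d), use $\sum(A\one_Z-k|Z|/v)^2\le\theta^2|Z|$ and $\theta\le k/r$.

For (e), let $\psi_i=\one_{Z_i}-(|Z_i|/k)\one_{u_i^\sim}$. Then $\sum\psi_i=0$, $\sum\psi_i^2\le k$ and $|\psi_i^TA\psi_i|\le\lambda k$. Applying (a) to $\psi_1\pm\psi_2$ gives $\psi_1^TA\psi_2=O(r^4)$. On $u_2^\sim$ the function $A\one_{u_1^\sim}$ equals $\mu$, except on $M(u_1,u_2)$, where it is $\lambda$, and possibly at $u_1$, where it is $k$. The same holds with the indices exchanged. Expanding $\one_{Z_1}^TA\one_{Z_2}$ now gives the result.

Parts (f) and (g) follow from $A^2=(k-\mu)I+(\lambda-\mu)A+\mu\one\one^T$. For (g) we also use $\mu v/k^2=1+O(1/r)$ and the triangle inequality.
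\end{proof}

\section{Triple systems obtained from weighted intriguing sets}\label{triples}

An integer-valued function in $\langle\one\rangle\oplus V$ is a \emph{weighted} negative intriguing set (compare \cite{BDS}). The simplest one is $(A-rI)\one_{\{u\}}$, which has weight $1$ on $u^\sim$ and weight $-r$ at $u$. Each product $e_x*e_y$ gives another, and we show that it is a sum of $\lambda$ of the simplest kind.

\begin{theorem}[Product $\longrightarrow$ Triples]\label{product}
For distinct vertices $x,y$ there is a set $x\circ y$ of $\lambda$ vertices, containing neither $x$ nor $y$, such that
\[
e_x*e_y=\sum_{u\in x\circ y}e_u .
\]
If $x\not\sim y$, then a vertex outside $M(x,y)\cup\{x,y\}$ has at most $r+\lambda$ neighbours in $M(x,y)$.
\end{theorem}

\begin{proof}
If $x\sim y$, take $x\circ y=M(x,y)$. So let $x\not\sim y$. Put $M=M(x,y)$, $B=e_x*e_y$ and $b=\one_M+r\one_{\{x,y\}}$. Then $B=\sum_ub(u)e_u$ and $\sum b=N+\lambda$. Hence
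\[
J:=(\lambda r-B)/N=(A-rI)b-r
\]
is integer-valued. It vanishes at $x$ and $y$, it is nonnegative on $M$, and it is at least $-r$ everywhere. Let $F=J(J-1)$, which is nonnegative. We have
\[
\|B\|^2=\sum_ub(u)B(u)\le\lambda r(N+\lambda),\qquad
0\le\sum F=\lambda^2r^2+\|B\|^2-\lambda rN .
\]
Therefore $\|B\|^2=\lambda rN+\Os(r^2)$ and $\sum F=\Os(r^2)$. Also
\begin{equation}\label{piF}
N^2\pi F=(N-2\lambda r)B+B*B,\qquad (B*B)(u)=\langle B,L_uB\rangle=\Os(r^3).
\end{equation}

\smallskip\noindent\textbf{Negative weights are close to $-r$.}
Suppose $J(u)=-a$ with $a\ge1$, so that $B(u)=\lambda r+Na$. By (\ref{spec}) and (\ref{piF}),
\[
0\le(AF)(u)=ra(a+1)-(N-2\lambda r)a+\Os(r).
\]
Dividing by $ra$ gives $a\ge r-\Os(1)$.

\smallskip\noindent\textbf{There are at least $\lambda$ negative weights.}
Since $|J|\le J^2$, we have $\E|B|\le\lambda r+\sum J^2/N=\Os(r)$. So $\langle B,B*B\rangle=\Os(r^4)$ by (\ref{piF}), and
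\[
\sum J(J-1)(J-2)=\Bigl(\frac{\lambda r}N-2\Bigr)\sum F-N\langle B,\pi F\rangle=-\lambda r^3+\Os(r^2).
\]
A term on the left is nonnegative if $J\ge0$, and is at least $-r(r+1)(r+2)$ otherwise. So we can choose a set $W$ of $\lambda$ vertices at which $J$ is negative. It avoids $x$ and $y$.

\smallskip\noindent\textbf{Nothing is left over.}
The function $\varphi=(B-\sum_{u\in W}e_u)/N=(A-rI)\one_W-J$ lies in $V$ and is integer-valued. As $B(u)\ge rN-\Os(r^2)$ for $u\in W$,
\[
\sum\varphi^2=\Bigl\|B-\sum_{u\in W}e_u\Bigr\|^2\le\|B\|^2-2\sum_{u\in W}B(u)+\lambda k+\lambda^2r=\Os(r^2).
\]
By Lemma \ref{basic}(b), $\varphi=0$, and we take $x\circ y=W$. Finally $J=(A-rI)\one_W\le\lambda$, so $(Ab)(u)\le r+\lambda$ whenever $b(u)=0$.
\end{proof}

For $x\ne y$ let $\tau(x,y,\cdot)$ be the characteristic function of $x\circ y$, and let $\tau(x,x,\cdot)=\lambda\one_{\{x\}}$. Then
\begin{equation}\label{Ttau}
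T(e_x,e_y,e_u)=k\,\tau(x,y,u)+\Os(r^2).
\end{equation}
So $\tau$ is symmetric in its three arguments, and it defines a $2$-$(v,3,\lambda)$ design that is invariant under all automorphisms. Let $C_x$ be the symmetric matrix with entries $C_x(y,u)=\tau(x,y,u)$. Its row sums are $\lambda$, and it acts on $V$ as $L_x$. Hence it preserves all three eigenspaces of $A$, that is, \emph{$C_x$ commutes with $A$.}

\section{Automorphisms obtained from the triple system}\label{autos}

The aim of this section is the following theorem.

\begin{theorem}[Triples $\longrightarrow$ Automorphisms]\label{split}
For each vertex $x$ there is a set $\Phi_x$ of $\lambda$ automorphisms of $\Gamma$ whose permutation matrices have sum $C_x$.
\end{theorem}

Throughout the section $x$ is fixed. We first separate the branches of $y\mapsto x\circ y$ on almost all of $X$, and then repair each branch.

\subsection{Separating the branches}

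Let $Y=\{(y,y'):y\ne x,\ y'\in x\circ y\}$. The \emph{fibre} $Y_y$ consists of the $\lambda$ pairs with first coordinate $y$. Make $Y$ a graph by joining $(y,y')$ to $(z,z')$ when $y\sim z$ and $y'\sim z'$. By Lemma \ref{basic}(f) with $K=C_x$, every vertex of $Y$ has valency $k+\Os(r^2)$.

Call an edge $yz$ of $\Gamma$, not on $x$, \emph{plain} if the edges between $Y_y$ and $Y_z$ form a perfect matching. For $y'\in x\circ y$, the number of neighbours of $y'$ in $x\circ z$ equals the number of neighbours of $z$ in $x\circ y'$, because $AC_x=C_xA$. This number is $1$ unless $z$ is a common neighbour of $y$ and another vertex of $x\circ y'$. So all but a proportion $\Os(1/r)$ of the edges are plain.

To tell the points of a fibre apart we attach an invariant to them. For $p=(y,y')$ and $q=(z,z')$ in $Y$, let
\[
\kappa(p,q)=\sum_{w,w'}\tau(y,z,w)\,C_x(w,w')\,\tau(y',z',w')=(C_yC_xC_{y'})(z,z').
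\]
This is an integer between $0$ and $\lambda^3$, symmetric in $p$ and $q$. The \emph{profile} of $q$ is the function $\rho_q=\kappa(\cdot,q)$ on $Y$. We compare profiles in the norm $\|\rho\|_1=\E_{p\in Y}|\rho(p)|$. For $q\in Y$ we write $q_1,q_2$ for the first two steps of a random walk in $Y$ from $q$.

\begin{lemma}[Neighbours have close profiles]\label{close}
For all $p,q\in Y$,
\begin{equation}\label{super}
\E\,\kappa(p,q_1)\le\kappa(p,q)+\Os(1/r).
\end{equation}
The mean of $\|\rho_q-\rho_{q'}\|_1$ over the edges $qq'$ of $Y$ is $\Os(1/r)$.
\end{lemma}

\begin{proof}
The matrix $K=C_yC_xC_{y'}$ is nonnegative, so the sum of $\kappa(p,\cdot)$ over the neighbours of $q=(z,z')$ is at most $(AKA)(z,z')$. Lemma \ref{basic}(f) gives (\ref{super}).

Now fix $p$, put $\varphi=\kappa(p,\cdot)$, and let $qq'$ be a uniformly random directed edge of $Y$. Since $q$ and $q'$ have the same distribution,
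\[
\E\bigl(\varphi(q)-\varphi(q')\bigr)^2=2\,\E\bigl(\lambda^3-\varphi(q)\bigr)\bigl(\varphi(q')-\varphi(q)\bigr).
\]
By (\ref{super}), the right side is at most $\Os(1/r)$. As $\varphi$ is integer-valued, $\E|\varphi(q)-\varphi(q')|=\Os(1/r)$. It remains to average over $p$.
\end{proof}

\begin{lemma}[Points of a fibre have distant profiles]\label{far}
There is a substantial $\eta$ such that, for almost all $y$, distinct $p,q\in Y_y$ satisfy $\|\rho_p-\rho_q\|_1\ge\eta$.
\end{lemma}

\begin{proof}
For $p=(y,y')$ and $q=(y,y'')$ in one fibre, define
\[
\ell(p,q)=\sum_{u\in x\circ y}\tau(y',y'',u),\qquad \nu(p,q)=\E\,\kappa(p_2,q_1),
\]
where the two walks are independent. Then $\ell(p,p)=\lambda$. For $p\ne q$ we have $\ell(p,q)\le\lambda-2$, since $y'\circ y''$ avoids $y'$ and $y''$. We shall show that $\nu$ is usually close to $\ell$.

\smallskip\noindent\textbf{An upper bound.}
Let $n(u)$ be the number of neighbours of $u$ in $x\circ y$, so that $n(u)=(C_xA)(y,u)=(AC_x)(y,u)$. If $z\sim y$, then $\tau(y,z,w)\le A(y,w)$. Summing over $w$ and over $z$, we get
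\[
\sum_{(z,z')\sim q}\kappa\big(p,(z,z')\big)\le\sum_{z'\sim y''}n(z')\sum_{w'}\tau(y',z',w')\,n(w').
\]
Only $\Os(r^2)$ vertices $z'$ have $n(z')>1$. So the right side is at most
\[
\sum_{u\in x\circ y}(AC_{y'}A)(y'',u)+\Os(r^2)=k\,\ell(p,q)+\Os(r^2).
\]
Applying (\ref{super}) twice in the first variable, we obtain
\begin{equation}\label{upper}
\nu(p,q)\le\E\,\kappa(p,q_1)+\Os(1/r)\le\ell(p,q)+\Os(1/r).
\end{equation}

\smallskip\noindent\textbf{Equality on average.}
Let $\bar\kappa$ be the mean of $\kappa$ on $Y\times Y$. Apply (\ref{dual}) to $F(f,g,h)=T(L_xf,L_xg,L_xh)$, and expand both sides by Theorem \ref{product} and (\ref{Ttau}). After division by $k$, this gives
\[
\E_y\sum_{p,q\in Y_y}\ell(p,q)=\lambda^2\bar\kappa+\Os(1/r).
\]
On the other hand, a walk $y,z,w$ along two plain edges has exactly $\lambda$ lifts to $Y$, and they match $Y_y$ with $Y_w$. So if $p$ is uniform in $Y_y$, then by Lemma \ref{basic}(g) the total variation distance from $p_2$ to the uniform distribution on $Y$ is $\Os(1/r)$, on average over $y$. Also $q_1$ is within $\Os(1/r)$ of uniform when $q$ is uniform in $Y$. Hence
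\[
\E_y\sum_{p,q\in Y_y}\nu(p,q)=\lambda^2\bar\kappa+\Os(1/r).
\]
Together with (\ref{upper}), these equations yield $\E_y\sum_{p,q\in Y_y}|\nu(p,q)-\ell(p,q)|=\Os(1/r)$. So for almost all $y$, and all distinct $p,q\in Y_y$,
\[
\nu(p,p)-\nu(p,q)\ge1 .
\]

\smallskip\noindent\textbf{Conclusion.}
The walk from $p$ returns to $Y_y$ in two steps with probability $\Os(1/k)$. It ends at any given point outside $Y_y$ with probability $\Os(\mu/k^2)=\Os(1/v)$. Therefore
\[
1\le\Os(1)\,\bigl\|\E\rho_{p_1}-\E\rho_{q_1}\bigr\|_1+\Os(1/k).
\]
By Lemma \ref{close}, for almost all $y$, every $q\in Y_y$ has $\E\|\rho_{q_1}-\rho_q\|_1\le r^{-1/2}$. The lemma follows.
\end{proof}

\begin{lemma}\label{branches}
There are maps $g_1,\dots,g_\lambda$, defined on almost all vertices, with $x\circ y=\{g_1y,\dots,g_\lambda y\}$ on their common domain. Each $g_i$ maps almost all edges to edges, and almost all vertices have exactly one preimage under it.
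\end{lemma}

\begin{proof}
Let $d(y,z)$ be the least $\delta$ for which some bijection $Y_y\to Y_z$ moves each profile by at most $\delta$. This is a pseudometric. By Lemma \ref{close}, applied over the plain edges, its mean over edges is $\Os(1/r)$. By Lemma \ref{basic}(g), so is its mean over all pairs; the missing vertex $x$ does not affect these estimates. Hence there is a vertex $y_0$ that satisfies the conclusion of Lemma \ref{far} and has $d(y_0,y)\le r^{-1/2}$ for almost all $y$.

Label $Y_{y_0}$ by $1,\dots,\lambda$, and transfer the labels to each such $Y_y$ by an optimal bijection. Let $(y,g_iy)$ be the point with label $i$. Almost all edges of $Y$ join two labelled points whose profiles are within $r^{-1/2}$ of each other. Since $3r^{-1/2}<\eta$, the two labels agree. So for almost all edges $yz$ of $\Gamma$, the matching between $Y_y$ and $Y_z$ preserves labels, and $g_iy\sim g_iz$.

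Exchanging the two coordinates is an automorphism of $Y$. So for almost all edges $y'z'$, there is also a label-preserving matching between the points with second coordinate $y'$ and those with second coordinate $z'$. Thus $|g_i^{-1}(y')|=|g_i^{-1}(z')|$ for almost all edges. By Lemma \ref{basic}(g), this integer takes one value on almost all vertices. It is at most $\lambda$, and its mean differs negligibly from $1$, so that value is $1$.
\end{proof}

\subsection{Repairing a branch}

\begin{lemma}\label{repair}
Each $g_i$ agrees on almost all vertices with an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
For a map $g:U\to X$ and a vertex $y\in U$, let $R(y)$ be the set of neighbours $z$ of $y$ for which $z\notin U$ or $gz\not\sim gy$. Let $\varepsilon\ge r^{-1/3}$ be negligible. Call $g$ an \emph{$\varepsilon$-map} if $|U|\ge(1-\varepsilon)v$ and every $y\in U$ satisfies
\[
C_x(y,gy)>0\quad\text{and}\quad|R(y)|\le\varepsilon k .
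\]
Such a map is at most $\lambda$-to-one.

For a suitable $\varepsilon$, the map $g_i$ satisfies the two displayed conditions outside a set $Z$ of at most $\varepsilon v$ vertices. Delete $Z$ from its domain, and also the vertices with more than $2\varepsilon k$ neighbours in $Z$. By Lemma \ref{basic}(d), there are at most $\varepsilon k$ of the latter. What remains is a $4\varepsilon$-map. After renaming $\varepsilon$, we have an $\varepsilon$-map $g$.

\smallskip\noindent\textbf{Few pairs become adjacent.}
Call $\{y,z\}\subseteq U$ \emph{new} if $y\not\sim z$ but $gy\sim gz$. For such a pair, all but at most $\lambda^2$ vertices of $M(y,z)$ lie in $R(y)\cup R(z)$. So we can charge the pair to an end, say $y$, with $|M(y,z)\cap R(y)|\ge\mu/3$.

For fixed $y$, the sets $M(y,z)$ with $z\not\sim y$ meet pairwise in at most $2r$ vertices, by Theorem \ref{product}. Hence any $h\le r/6$ pairs charged to $y$ account for at least $h\mu/3-h^2r\ge h\mu/6$ vertices of $R(y)$. As $|R(y)|\le\varepsilon k$, the value $h=\lfloor r/6\rfloor$ is impossible. So at most $6|R(y)|/\mu$ pairs are charged to $y$, and
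\begin{equation}\label{new}
\#\{\text{new pairs}\}\le\frac6\mu\sum_{y\in U}|R(y)|=O(\varepsilon r^5).
\end{equation}

\smallskip\noindent\textbf{Extending the domain.}
Let $u\notin U$ have at most $2\varepsilon k$ neighbours outside $U$. For $z\in u^\sim\cap U$ we have $(C_xA)(u,gz)=(AC_x)(u,gz)>0$. So $gz$ is adjacent to some $u'$ with $C_x(u,u')>0$. Choosing such a $u'$ for each $z$ divides $u^\sim\cap U$ into at most $\lambda$ parts.

Suppose that two parts have size at least $\varepsilon^{1/3}k$. By Lemma \ref{basic}(e), their images are joined by at least $\varepsilon^{2/3}r^5/(2\lambda^2)$ adjacent pairs. Each of these comes from a new pair or from one of the $k\lambda/2$ edges inside $u^\sim$. This contradicts (\ref{new}). So one part has size at least $(1-\varepsilon^{1/4})k$, and we define $gu$ to be the corresponding $u'$.

Doing this for all such $u$ extends $g$ to an $\varepsilon^{1/4}$-map. By Lemma \ref{basic}(d), its domain misses only $O(r^{7/3})$ vertices. A second extension therefore gives an $\varepsilon^{1/16}$-map $g$ defined on all of $X$.

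\smallskip\noindent\textbf{The extension is an automorphism.}
Let $Z'$ be the set of vertices that share their image with another vertex. It is negligible, by Lemma \ref{branches}. Choose a permutation $y\mapsto y^+$ of $Z'$, without fixed points, such that $gy^+=gy$. At least $3k/2$ vertices of $y^\sim\cup(y^+)^\sim$ are mapped into $(gy)^\sim$, so at least $k/2$ of them lie in $Z'$. Thus $Z'$, if nonempty, induces average valency at least $k/4$. By Lemma \ref{basic}(a) it is empty, and $g$ is a bijection.

A bijection creates as many adjacent pairs as it destroys, so there are $\frac12\sum_y|R(y)|$ new pairs. By (\ref{new}), every $R(y)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\Phi_x$ consist of the automorphisms given by Lemma \ref{repair}. Let $K$ be $C_x$ minus the sum of their permutation matrices, where the matrix of $\sigma$ has its ones in the positions $(y,\sigma y)$. Then $K$ is an integer matrix commuting with $A$, and almost all its rows are zero. If $K(z,z')\ne0$, then $|(AKA)(z,z')|\ge k/2$ by Lemma \ref{basic}(f). So at least $k/(4\lambda)$ neighbours of $z$ index nonzero rows. Lemma \ref{basic}(a) now gives $K=0$.
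\end{proof}

\section{An abelian group obtained from the automorphisms}\label{group}

Let $G$ be the automorphism group of $\Gamma$. For $y\ne x$, the vertices $\sigma y$ with $\sigma\in\Phi_x$ are distinct and differ from $y$. So $x$ is the only fixed vertex of $\sigma\in\Phi_x$, and also of $\sigma^{-1}\sigma'$ for distinct $\sigma,\sigma'\in\Phi_x$. By Lemma \ref{basic}(c), the set $\Phi_x$ is determined by $C_x$. Hence it is closed under inversion, and $g\Phi_xg^{-1}=\Phi_{gx}$ for $g\in G$.

Let $\cT=\{(x,y,u):\tau(x,y,u)>0\}$. The group $G^3$ acts coordinatewise on $X^3$, and we call the images of $\cT$ its \emph{translates}. In the multiplication table of an abelian group, one can shift the columns and the entries while keeping the rows in place. The next lemma provides a first approximation to such shifts. For $\lambda=1$, the relation in its proof is the identity $(\sigma_x\sigma_y\sigma_z)^2=1$ of \cite{BR}.

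\begin{lemma}\label{many}
There are $\eta v$ elements $\gamma\in\{1\}\times G\times G$ with $|\cT\cap\gamma\cT|\ge\eta'v^2$, where $\eta$ and $\eta'$ are substantial.
\end{lemma}

\begin{proof}
Let $T_{ijl}$ be the coefficients of $T$ in an orthonormal basis $(u_i)$ of $V$. Then
\[
\Theta:=\E_{x,y,z}\operatorname{tr}(L_xL_yL_zL_xL_yL_z)=\sum T_{iab}T_{jbc}T_{lcd}T_{ide}T_{jef}T_{lfa}.
\]
The first, third and fifth factors have no index in common. Write them as averages over three independent vertices $x,y,z$, as in $T_{iab}=\E_xu_i(x)u_a(x)u_b(x)$. Each of the other factors then sums to $T(e_x,e_y,e_z)$. With $B=e_x*e_y$ we obtain
\[
\Theta=\E_{x,y,z}T(e_x,e_y,e_z)^3=\E_{x,y}T(B,B,B)\ge\lambda^2k-\Os(r^2),
\]
where the last step uses Theorem \ref{product}, (\ref{Ttau}) and $\tau(u,u,u)=\lambda$.

The trace of $g\in G$ on $V$ is $\E_ue_u(gu)$. This is $k$ if $g=1$, and $O(r^2)$ otherwise, by Lemma \ref{basic}(c). Now expand $\Theta$ by Theorem \ref{split}. We see that, for a substantial proportion of the triples $(x,y,z)$, there is a relation
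\[
a\,b\,c\,a'\,b'\,c'=1,\qquad a,a'\in\Phi_x,\quad b,b'\in\Phi_y,\quad c,c'\in\Phi_z .
\]
By averaging we can fix $z,c,c'$ so that, for a substantial proportion of the $y$, some $b,b'\in\Phi_y$ serve for a substantial proportion of the $x$.

Put $\beta=bc$, $\alpha=(b'c')^{-1}$ and $\gamma=(1,\alpha,\beta)$. For each such $x$ we have $\beta a'\alpha^{-1}=a^{-1}\in\Phi_x$, so $\gamma$ maps all $v$ triples $(x,w,a'w)$ into $\cT$. Different $y$ give different $b$, and hence different $\gamma$.
\end{proof}

\subsection{Cells and their stabilisers}

Consider a set $S\subseteq X^3$ built from at most $2\lambda$ translates by unions, intersections and differences. For a vertex $x$, let $S_x$ be the set of $\sigma\in G$ such that $(x,y,\sigma y)\in S$ for more than half of the $y$. For a vertex $y$, let $S^y$ be the set of $\psi\in G$ such that $(x,y,\psi x)\in S$ for more than half of the $x$.

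For fixed $x$, each translate consists of the graphs of $\lambda$ automorphisms $y\mapsto u$. By Lemma \ref{basic}(c), the distinct automorphisms involved take distinct values at all but $\Os(v/r)$ vertices $y$. At these $y$ we have
\[
\{u:(x,y,u)\in S\}=\{\sigma y:\sigma\in S_x\}.
\]
Since $\tau$ is symmetric, the same holds with the roles of $x$ and $y$ exchanged. Hence $|S_x|=|S^y|$ for all but $\Os(v^2/r)$ pairs. So there is an integer $w(S)\ge0$, the \emph{weight} of $S$, such that $|S_x|=|S^y|=w(S)$ for all but $\Os(v/r)$ vertices $x$ and $y$. It satisfies
\[
|S|=w(S)v^2+\Os(v^2/r).
\]
Weight is therefore additive and invariant under $G^3$, and $w(\cT)=\lambda$. Write $S\approx S'$ if the symmetric difference has weight $0$. Because weights are integers, this is an equivalence relation on the sets built from at most $\lambda$ translates.

\begin{lemma}\label{cell}
There is a set $\cA\subseteq\cT$ of weight $1$, built from at most $\lambda$ translates, such that
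\begin{enumerate}
\item[(i)] the group $\Sigma=\{(\alpha,\beta)\in G^2:(1,\alpha,\beta)\cA\approx\cA\}$ has order $\eta v$ with $\eta$ substantial, and both of its projections to $G$ are injective;
\item[(ii)] the group $G_0=\{g\in G:(g,g,g)\cA\approx\cA\}$ has index at most $\lambda$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\cT$ successively according to membership of translates. At each step choose a translate that increases the number of parts of positive weight, and stop when there is none. This takes at most $\lambda-1$ steps. Call the resulting parts of positive weight \emph{cells}. Up to weight $0$, every translate either contains or misses any given cell.

Suppose that $\gamma\in G^3$, that $\cA$ is a cell, and that $\gamma\cA\cap\cT$ has positive weight. No translate splits $\gamma\cA$, so up to weight $0$ it lies in a single cell $\cA'$. The same argument applies to $\gamma^{-1}\cA'$, and hence $\gamma\cA\approx\cA'$. In particular $G$, acting diagonally, permutes the cells up to $\approx$. This gives (ii) for every cell.

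Each $\gamma$ of Lemma \ref{many} maps some cell to some cell in this sense. There are at most $\lambda^2$ pairs of cells, and the elements belonging to one pair lie in one coset of a stabiliser. So for some cell $\cA$, the group $\Sigma$ has the order stated in (i).

For $(\alpha,\beta)\in\Sigma$ and almost all $x$, we have $\beta\cA_x\alpha^{-1}=\cA_x$, and this is a nonempty subset of $\Phi_x$. If one of $\alpha,\beta$ is trivial, then the other fixes almost all $x$, so it is trivial too. This proves (i).

Suppose that $w(\cA)\ge2$, and fix $\lambda^2+1$ distinct elements of $\Sigma$. For almost all $x$ they all permute $\cA_x$, and two of them agree on two distinct elements $\sigma,\sigma'\in\cA_x$. Their quotient $(\alpha,\beta)\ne1$ satisfies $\beta\sigma=\sigma\alpha$ and $\beta\sigma'=\sigma'\alpha$. So $\alpha$ commutes with $\sigma^{-1}\sigma'$, and hence fixes $x$. There are only $\Os(1)$ quotients, so some $\alpha\ne1$ fixes a substantial proportion of the vertices. This contradicts Lemma \ref{basic}(c).
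\end{proof}

\subsection{The regular group}

The cell $\cA$ is almost a Latin square. What follows is in the spirit of the classical theorem that a medial quasigroup comes from an abelian group (see \cite{Bruck}).

\begin{theorem}[Automorphisms $\longrightarrow$ Abelian group]\label{regular}
The group $G$ has an abelian subgroup that is regular on $X$.
\end{theorem}

\begin{proof}
We repeatedly use the following consequence of Lemma \ref{basic}(c).
\begin{quote}
$(\dagger)$ If all orbits of a subgroup of $G$ have more than $v/r$ vertices, then its centraliser in $G$ is semiregular.
\end{quote}
For almost all $x$ and $y$ we can write $\cA_x=\{\sigma_x\}$ and $\cA^y=\{\psi_y\}$, where $\sigma_x\in\Phi_x$ and $\psi_y\in\Phi_y$. Moreover $\sigma_x(y)=\psi_y(x)$ for almost all pairs.

\smallskip\noindent\textbf{Two regular groups.}
Each $(\alpha,\beta)\in\Sigma$ satisfies
\begin{equation}\label{inter}
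\beta\sigma_x=\sigma_x\alpha
\end{equation}
for all but $\Os(v/r)$ vertices $x$. So for almost all $x$, more than half of $\Sigma$ satisfies (\ref{inter}). For fixed $x$ the solutions form a subgroup. Hence there is a set $X_0$ of almost all vertices on which (\ref{inter}) holds for the whole of $\Sigma$. Fix $o\in X_0$, and put
\[
H=\langle\sigma_o^{-1}\sigma_x:x\in X_0\rangle,\qquad H'=\langle\sigma_x\sigma_o^{-1}:x\in X_0\rangle=\sigma_oH\sigma_o^{-1}.
\]
For $(\alpha,\beta)\in\Sigma$, the element $\alpha$ centralises $H$ and $\beta$ centralises $H'$.

Given $y$ and $u$, at most $\lambda$ vertices $x$ have $\sigma_x(y)=u$. So all orbits of $H$ have at least $|X_0|/\lambda$ vertices. By $(\dagger)$, the group of all the $\alpha$ is semiregular, so its orbits have $|\Sigma|$ vertices. By $(\dagger)$ again, $H$ is semiregular. Since $|H|\ge|X_0|>v/2$, both $H$ and $H'$ are regular.

\smallskip\noindent\textbf{The centraliser of $H'$ is regular.}
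Almost all $y$ have the property that $\sigma_x(y)=\psi_y(x)$ for almost all $x$. Take two such vertices $y,y'$, and put $g=\psi_{y'}\psi_y^{-1}$, $u=\sigma_oy$ and $u'=\sigma_oy'$. Then $g\sigma_xy=\sigma_xy'$ for almost all $x$. That is, $ghu=hu'$ for almost all $h\in H'$. For any $h'\in H'$ it follows that $gh'$ and $h'g$ agree on almost all vertices $hu$, so they are equal. Varying $y'$ gives more than $v/2$ elements of the semiregular group $C_G(H')$, which is therefore regular.

\smallskip\noindent\textbf{The group $H'$ is abelian.}
The subgroup $\Sigma_0=\Sigma\cap(G_0\times G_0)$ has index at most $\lambda^2$ in $\Sigma$. Let $(\alpha,\beta)\in\Sigma_0$ and $\delta=\alpha\beta^{-1}$. For almost all $x$, the vertices $x,\alpha x,\beta x$ lie in $X_0$, and by (\ref{inter}) and the definition of $G_0$,
\[
\sigma_{\alpha x}=\alpha\sigma_x\alpha^{-1}=\delta\sigma_x,\qquad
\sigma_{\beta x}=\beta\sigma_x\beta^{-1}=\sigma_x\delta .
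\]
Thus $\delta\in H\cap H'$. Both $\alpha$ and $\beta$ centralise $H\cap H'$, so $\delta$ lies in the centre $Z$ of $H\cap H'$. The first equation shows that $\delta$ determines $\alpha x$ for almost all $x$, and hence determines $(\alpha,\beta)$. So $|Z|\ge|\Sigma_0|>v/r$.

Since $Z$ is semiregular, $(\dagger)$ shows that $C_G(Z)$ is semiregular. It contains the regular group $C_G(H')$, so the two are equal. Now $Z\le C_G(Z)=C_G(H')$, whence $H'\le C_G(Z)=C_G(H')$.
\end{proof}

\section{Graphs and partial quadrangles with an abelian regular group}\label{primes}

The last step uses the multiplier theorem for partial difference sets (see \cite{Ma}). We include the short argument.

\begin{lemma}[Abelian group $\longrightarrow$ Small primes]\label{small}
Let a graph with parameters {\rm(\ref{par})} and $\lambda\ge1$ be a Cayley graph of an abelian group $H$. Then every prime divisor $p$ of $v$ is at most $\lambda+2$.
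\end{lemma}

\begin{proof}
Let $D$ be the connection set. The character sums $\chi(D)$ are the eigenvalues $k,r,-\theta$, so they are integers congruent to $r$ modulo $N$. They are fixed by Galois conjugation. So by Fourier inversion, $D$ is invariant under $d\mapsto d^a$ whenever $a$ is coprime to $v$.

If $p$ divides $r$, then it divides $r(r+3)-N=\lambda$, and we are done. Otherwise, let $P$ be the Sylow $p$-subgroup of $H$. Summing over the characters that are trivial on $P$,
\[
|H:P|\,|D\cap P|=\sum_\chi\chi(D)\equiv|H:P|\,r\not\equiv0\pmod p .
\]
So there is an element $d\in D\cap P$. Then $d,d^2,\dots,d^{p-1}$ all lie in $D$. Hence $\{1,d,\dots,d^{p-1}\}$ is a clique, and $\lambda\ge p-2$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{regular} and Lemma \ref{small}.

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $\lambda\ge1$, and let $r\ge(\lambda+1)^C$. Write $N=cw^3$ with $c$ cube-free. By Theorem \ref{main}, there are only finitely many possibilities for $c$. The equation $N=r^2+3r-\lambda$ becomes
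\[
\bigl(4c(2r+3)\bigr)^2=(4cw)^3+16c^2(4\lambda+9).
\]
For a nonzero integer $K$, the equation $y^2=x^3+K$ has finitely many integer solutions, and they are effectively bounded in terms of $K$ (Baker \cite{Baker}). So $r$, and with it $v$, is bounded by an effectively computable function of $\lambda$.
\end{proof}

\begin{corollary}[Extremal partial quadrangles]\label{pq}
Let $s\ge2$. A $\mathsf{PQ}(s,t,\mu)$ that is not a generalised quadrangle satisfies $\mu\le r(r+1)$, where $r$ is the second largest eigenvalue of its point graph. For each $s$, only finitely many attain equality.
\end{corollary}

\begin{proof}
From $k=s(t+1)=\mu+r\theta$ and $\theta=\mu+r-s+1$ we get
\[
s(t+1-\mu)=(r-s+1)(\mu+r).
\]
The left side is positive, as the geometry is not a generalised quadrangle. So $r>s-1=\lambda\ge1$, and Lemma \ref{extremal} and Theorem \ref{finite} apply.
\end{proof}

\section{Concluding remarks}

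We have not tried to compute or optimise $C$, so Theorem \ref{finite} does not decide any small open case. It would be interesting to know how close to $1$ the exponent can be taken. The value $1$ is a natural limit, since a generalised quadrangle of order $(q,q^2)$ minus the perp of a point has $r=\lambda+1$.

The hypothesis $\lambda\ge1$ is essential to the method. When $\lambda=0$ the Norton product vanishes, and there are no triples to work with. Thus we do not decide whether the Clebsch and Higman--Sims graphs belong to an infinite series. Theorem \ref{finite} shows that this is the only value of $\lambda$ for which infinitely many graphs of negative Latin square type can exist.

\end{document}
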